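\documentclass[prd,11pt,tightenlines,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\stat}{stat}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Ham}{\mathcal{H}}

\begin{document}

\title{Self-Consistent Approximation Schemes for the O($N$) Model:\\
Ward-Takahashi Identities for the Internal Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In $\Phi$-derivable approximations the Ward-Takahashi identities hold for the
vertex functions of the resummed effective action, but not for the propagators
inside the diagrams. For the O($N$) model we construct variational
approximations in which the Goldstone line inside the diagrams is the
transverse propagator of the effective action itself, at all momenta and in any
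space-time dependent background of fixed direction. These schemes are conserving
and thermodynamically consistent. They can be made exact to any given order of
the loop and $1/N$ expansions, and they are renormalized by the
temperature-independent counter terms of the symmetric phase. Their expansion is
not uniform in the chiral limit. For that limit we give a variant of the
first-order scheme with the same symmetry properties. We prove that on a
lattice, at weak coupling, it has a solution down to zero external field, with
a non-zero condensate and massless internal Goldstone bosons.
\end{abstract}

\maketitle

\section{Introduction}

A spontaneously broken continuous symmetry governs the low-energy physics of a
theory. Its Goldstone bosons open thresholds at zero energy and dominate the
thermodynamics at low temperature. A resummation scheme can describe these
effects only if the lines of its diagrams have the properties that the symmetry
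requires.

Approximations derived from a two-particle irreducible (2PI) functional $\Phi$
\cite{lw,baym,cjt} are conserving and thermodynamically consistent, but their
self-consistent propagator in general violates Goldstone's theorem
\cite{hm,bg}. Van Hees and Knoll \cite{vhk3} showed that the effective action
evaluated on the self-consistent solution is nevertheless symmetric, see also
\cite{aarts}. Its derivatives, the \emph{external} vertex functions, obey the
Ward-Takahashi identities (WTIs) and can be renormalized with symmetric,
temperature-independent counter terms. The renormalization was completed for all
vertex functions in \cite{bbrs}. The \emph{internal} propagator, from which
these functions are built, keeps its spurious mass. Ref.~\cite{vhk3} left open
the construction of a scheme that is both symmetric and fully self-consistent.

Several remedies have been proposed since. A correction to $\Phi$ makes the
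Hartree-Fock approximation gapless \cite{irk}. For Bose gases, modified diagram
weights were constructed through third order in \cite{kita}. Non-linear field
coordinates were considered in \cite{leupold}. The symmetry-improved formalism
\cite{pt,gm} applies to any truncation, but it replaces the field equation by the
Goldstone condition at zero momentum. It conflicts with linear response
\cite{bwk} and leaves the pressure ambiguous \cite{guan}, and there is strong
evidence that its two-loop equations lose their solution in the infrared
\cite{mrs}. The strict $1/N$ expansion respects Goldstone's theorem \cite{fps},
but its lines are those of the leading order.

In this paper we remove the difference between the internal and the external
Goldstone propagator of the O($N$) model. Our results are the following.
\begin{enumerate}
\item[(1)] Every truncation of $\Phi$ in the symmetric phase has an extension to
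non-zero mean field, given by a stationary functional of two two-point
functions, with these properties:
\begin{enumerate}
\item[(a)] The Goldstone line $G$ in its diagrams equals the external transverse
propagator at all momenta, in every space-time dependent background of fixed
direction. The field equation reads $G^{-1}\varphi=J$, and all WTIs hold with the
internal $G$.
\item[(b)] The O($N$) currents and the energy-momentum tensor are conserved, and
the scheme is thermodynamically consistent.
\item[(c)] It is renormalized, to all orders in the coupling, by the counter
terms of the symmetric phase.
\item[(d)] For each $k$ there is a truncation whose effective action is exact
through $k$ loops and through order $N^{1-k}$.
\end{enumerate}
\item[(2)] No reweighting of Feynman graphs other than the exact theory extends
(a) to all components of the propagator for general quadratic actions.
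\item[(3)] The scheme with $k=1$ has a variant which keeps (a), the O($N$)
conservation laws, thermodynamic consistency and the accuracy, and which has a
chiral limit. On a lattice in three or more spatial dimensions, for every $N\ge2$
and at weak coupling, its equations have a solution down to zero external field,
with non-zero condensate and massless $G$.
\end{enumerate}
To our knowledge no earlier self-consistent scheme beyond the leading order in
$1/N$ has property (a). The variant in (3) is needed because the expansion of
the schemes in (1) is not uniform as the Goldstone mass tends to zero. We have
not constructed it for $k>1$ and have not removed its cutoff.

Sect.~\ref{sect-exact} rewrites the exact theory so that the external field
appears as a limit of a bilocal source. Sect.~\ref{sect-approx} takes this limit
in a $\Phi$-derivable approximation and derives (1a)--(1c) and (2).
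Sect.~\ref{sect-orders} treats the truncations. These sections work at the usual
level of functional identities and formal power series.
Sect.~\ref{sect-chiral} treats the chiral limit, where the existence statement is
non-perturbative. The appendices contain the analysis of subgraphs and the
existence proof.

\section{Symmetry properties of the exact functional}
\label{sect-exact}

We use the Euclidean action
\begin{equation}
S[\phi]=\frac12\,\phi A\phi+\frac{\lambda}{8}\int_x(\phi^2)^2,
\qquad A=-\partial^2+m_0^2,\qquad N\ge2,
\end{equation}
with periodic imaginary time. The identities of Sects.~\ref{sect-exact} and
\ref{sect-approx} hold equally on a real-time contour. Where convenient $A$ is
a general symmetric kernel with O($N$) indices, and $C=A^{-1}$. The symbol $\tr$
is the trace over O($N$) indices, and $\Tr$ also includes space-time. We write
$JJ$ for the kernel $J_i(x)J_j(y)$. Products of kernels are operator products,
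except for the pointwise product $(U\circ V)(x,y)=U(x,y)V(x,y)$.

Let $e^{-F[J]}=\int\mathrm{D}\phi\,e^{-S+J\phi}$. We decouple the interaction
with a Gaussian field $\chi$ of variance $\lambda$ and integrate over $\phi$.
With $R=(A+\ii\chi)^{-1}$,
\begin{equation}
\label{loop}
e^{-F[J]}=\int\mathrm{D}\chi\,
\exp\Big[-\int_x\frac{\chi^2}{2\lambda}-\frac12\Tr\ln R^{-1}+\frac12JRJ\Big].
\end{equation}
This is the loop representation of Symanzik \cite{sym,bfs}. The determinant
generates the closed index loops of the Feynman graphs, and $JRJ$ generates the
open index lines. Averaging with the weight in (\ref{loop}) gives
\begin{equation}
\label{exactGH}
\varphi=\bG J,\qquad \langle\phi\phi\rangle=\bG+\bH,\qquad
\bG=\langle R\rangle,\qquad \bH=\langle(RJ)(RJ)\rangle .
\end{equation}
For O($N$)-symmetric $A$ one has $\bG=G\cdot 1$. If $J$ has a fixed direction,
$\bH$ has no transverse components, so $G$ is the Goldstone propagator and
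$\varphi=GJ$ is its WTI. The identity holds because open lines and closed loops
are made of the same $R$.

We shall keep this property by generating the open lines from the loops. Since
$\det(R^{-1}-JJ/n)=(1-JRJ/n)\det R^{-1}$,
\begin{equation}
\label{rankone}
\Tr\ln R^{-1}-JRJ=\lim_{n\to\infty}
\Big[(1-n)\Tr\ln R^{-1}+n\Tr\ln\big(R^{-1}-JJ/n\big)\Big].
\end{equation}
The right side describes $1-n$ copies of the multiplet with kernel $A$ and $n$
copies with kernel $A-JJ/n$. None of them has a mean field. The continuation in
the number of copies is the familiar replica device, and $\bG$ and $\bH$ resemble
the connected and disconnected propagators of a system in a random field.

\section{Symmetries of approximations with opened loops}
\label{sect-approx}

Every connected vacuum graph of the symmetric phase decomposes uniquely, along
its two-line cuts, into 2PI diagrams, which we call its \emph{blocks}. Let
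$\mathcal S$ be any set of 2PI diagrams with resolved index lines, and let
$\Phi[\bG]$ be their sum. The stationary value of the corresponding 2PI
functional is the sum of all graphs whose blocks lie in $\mathcal S$
\cite{lw,cjt}.

Each diagram of $\Phi$ is an integral over a product of loop factors
$\ell[\bG]=\tr\bG(x_1,x_2)\cdots\bG(x_r,x_1)$. We define $\Phi^\sharp[\bG,\bH]$
by making in \emph{every} factor the substitution
\begin{equation}
\label{rule}
\ell[\bG]\;\longrightarrow\;\ell[\bG]+\frac{\dd}{\dd\epsilon}\,
\ell[\bG+\epsilon\bH]\Big|_{\epsilon=0}.
\end{equation}
Thus each loop contains at most one line $\bH$. The approximation is
$F[J]=\stat_{\bG,\bH}\Omega$, where $\stat$ denotes the stationary value and
\begin{equation}
\label{Omega}
\Omega=\frac12\Tr\big[\ln\bG^{-1}+A(\bG+\bH)-1-\bG^{-1}\bH\big]
+\Phi^\sharp[\bG,\bH]-\frac12J\bG J .
\end{equation}
Put $\Sigma=2\,\delta\Phi^\sharp/\delta\bH$ and
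$\Sigma+\Sigma'=2\,\delta\Phi^\sharp/\delta\bG$. The loop that is cut contains no
$\bH$ in $\Sigma$ and one $\bH$ in $\Sigma'$. Variation with respect to $\bH$,
$\bG$ and $J$ gives
\begin{equation}
\label{eom}
\bG^{-1}=A+\Sigma,\qquad \bH=\bG\,(JJ-\Sigma')\,\bG,\qquad
\varphi=-\frac{\delta F}{\delta J}=\bG J .
\end{equation}
These are closed equations for two-point functions. For $J=0$ they are solved by
$\bH=0$ and reduce to the ordinary scheme. The full correlation function is
$2\,\delta F/\delta A=\bG+\bH$, as in (\ref{exactGH}).

We now identify the graphs summed by (\ref{Omega}). To \emph{open} a loop means
to replace one of its lines $C$ by $(CJ)(CJ)$. We claim that $F[J]$ is the sum,
with their Feynman weights, of all graphs obtained from a vacuum graph with
blocks in $\mathcal S$ by opening each loop at most once.

To see this, take $n_1$ copies of the multiplet with kernel $A$ and $n_2$ copies
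with kernel $A-JJ/n$, coupled by the O($Nn_1+Nn_2$)-symmetric vertex. In the
ordinary 2PI functional of this system each loop, including the one-loop terms,
carries $n_1\ell[\bG_1]+n_2\ell[\bG_2]$. Order by order in $\lambda$ and $J$, the
solution of the Dyson equations and the stationary value are polynomials in $n_1$
and $n_2$. We may therefore set $n_1=1-n$ and $n_2=n$. In the variables
$\bG_1=\bG$ and $\bG_2=\bG+\bH/n$, the functional and its equations are
polynomial in $1/n$ at each order, and they tend to (\ref{Omega}) and
(\ref{eom}) as $n\to\infty$. In the graph expansion each loop carries
\begin{equation}
(1-n)\,\ell[C]+n\,\ell[(A-JJ/n)^{-1}]\;\longrightarrow\;
\ell[C]+\frac{\dd}{\dd\epsilon}\,\ell[C+\epsilon\,(CJ)(CJ)]\Big|_{\epsilon=0},
\end{equation}
so it is either left closed or opened once. By (\ref{rankone}) the same operation
applied to all vacuum graphs gives the exact $F[J]$. Hence the weights are the
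Feynman weights, which proves the claim.

\subsection{Goldstone's theorem and the external propagator}

Let $A$ be O($N$) symmetric. If $\bG=G\cdot1$, the loop factors depend on $\bH$
only through $H=\tr\bH$, and $\Sigma$ is again a multiple of the unit matrix. The
equations thus close on the scalar kernels $G$ and $H$. From here on, traces of
scalar kernels run over space-time only. The Legendre transform
$\tilde\Gamma[\varphi]=\stat_J(F+J\varphi)$ is
\begin{equation}
\label{Gamma}
\tilde\Gamma[\varphi]=\stat_{G,H}\Big\{\frac N2\Tr\big[\ln G^{-1}+AG-1\big]
+\frac12\Tr AH+\Phi^\sharp+\frac12\Tr G^{-1}(X-H)\Big\},
\end{equation}
where $X(x,y)=\sum_i\varphi_i(x)\varphi_i(y)$. The mean field enters only through
the invariant $X$ in the last term. Hence $\tilde\Gamma$ is O($N$) invariant, and
its derivatives obey all WTIs, as in \cite{vhk3}. In addition, stationarity gives
\begin{equation}
\label{field}
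2\,\frac{\delta\tilde\Gamma}{\delta X}=G^{-1},\qquad
\frac{\delta\tilde\Gamma}{\delta\varphi_i}=G^{-1}\varphi_i=J_i .
\end{equation}
The solution $G$ depends on $\varphi$ only through $X$, so a second derivative
yields
\begin{equation}
\label{hessian}
\frac{\delta^2\tilde\Gamma}{\delta\varphi_i(x)\,\delta\varphi_j(y)}
=\delta_{ij}\,G^{-1}(x,y)+2\int_{x',y'}\varphi_i(x')\,
\frac{\delta G^{-1}(x,x')}{\delta X(y,y')}\,\varphi_j(y') .
\end{equation}
For $\varphi_i(x)=e_i\,\varphi(x)$, with a constant unit vector $e$ and an
arbitrary function $\varphi(x)$, the last term is proportional to $e_ie_j$.
Therefore
\begin{equation}
\label{main}
G_{\mathrm{ext},\perp}(x,y)=G(x,y).
\end{equation}
This is statement (1a). It follows that every external vertex with two transverse
legs and any number of longitudinal legs is a derivative of the internal $G^{-1}$
with respect to $\varphi(x)$. In a constant external field $h$,
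Eq.~(\ref{field}) reads
\begin{equation}
\label{goldstone}
G^{-1}(p=0)\,\varphi=h .
\end{equation}
This is the Goldstone identity for the line that appears in the diagrams. It is
the field equation of the scheme, and no constraint has been added.

\subsection{Conservation laws}

We follow Baym's argument \cite{baym} and use the matrix form (\ref{Omega}). Under
a local rotation of $\bG$ and $\bH$ at both arguments, each loop factor is
invariant, and so are $\Tr\ln\bG$ and $\Tr\bG^{-1}\bH$. Only the kinetic term and
the source term change. Stationarity requires their variations to cancel, which
gives
\begin{equation}
\label{current}
\partial_\mu j^a_\mu=-J\cdot\tau^a\varphi,\qquad
j^a_\mu=\langle\partial_\mu\phi\cdot\tau^a\phi\rangle .
\end{equation}
Here $\tau^a$ are the generators, and brackets are evaluated with
$\langle\phi\phi\rangle=\bG+\bH$.

Now shift the arguments of $\bG$ and $\bH$ by $x\to x+\xi(x)$. The term
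$\Tr\bG^{-1}\bH$ is invariant. The term $\Tr\ln\bG$ changes by a Jacobian that
equals one in dimensional regularization. Each vertex acquires the factor
$1-\partial\cdot\xi$. Stationarity gives
$\partial_\mu T_{\mu\nu}=-J\cdot\partial_\nu\varphi$, with
\begin{equation}
T_{\mu\nu}=\langle\partial_\mu\phi\cdot\partial_\nu\phi\rangle
-\delta_{\mu\nu}\Big[\frac12\big\langle(\partial\phi)^2+m_0^2\phi^2\big\rangle
+\lambda\frac{\delta\Phi^\sharp}{\delta\lambda(x)}\Big].
\end{equation}
These are the balance equations of the exact theory. Finally, $\Omega$ is
stationary in all its variables. The derivatives of $F$ with respect to the
temperature, the chemical potentials and $J$ therefore come only from the explicit
dependence of $\Omega$ on them. This is thermodynamic consistency, and it completes
(1b).

\subsection{Renormalization}
\label{sect-ren}

We work near four dimensions with minimal subtraction. The $R$-operation makes
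each Feynman graph finite by means of local counter terms for its one-particle
irreducible (1PI) subgraphs with two or four legs \cite{collins}. The counter terms
of the vacuum suffice at finite temperature \cite{kmr}. We have to show that the
subtracted graphs are again summed by equations of the form (\ref{eom}).

Appendix~\ref{app-sub} shows that the subtractions amount to three modifications:
\begin{enumerate}
\item[(i)] $A$ is replaced by $A-\delta Z\,\partial^2+\delta m^2$.
\item[(ii)] To each diagram of $\Phi$ one adds the diagrams in which disjoint
four-leg parts, none containing all its vertices, are contracted to counter term
vertices.
\item[(iii)] One adds to $\Phi$ the term
$\int_x\big\{\delta\lambda_A\,[\tr\bG(x,x)]^2+\delta\lambda_B\tr[\bG(x,x)^2]\big\}$.
\end{enumerate}
This is the structure known from the symmetric phase \cite{vhk1,bir,bbrs}. The
result is again a sum of products of loop factors. The rule (\ref{rule}) is
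applied to these factors, with the counter terms treated as numbers. Then
$F[J]-F[0]$ is finite order by order in $\lambda$, and by (\ref{main}) so is $G$.
The remaining term $F[0]$ is the free energy of the ordinary scheme.

The counter terms do not depend on $J$ or on the temperature, and they are
polynomial in $m_0^2$. They apply also for $m_0^2<0$, where one expands around a
positive reference mass, as in \cite{vhk3}. The renormalized functional has the
form (\ref{Omega}), so (\ref{field})--(\ref{goldstone}) hold after renormalization.
This proves (1c).

\subsection{Comments}

The longitudinal component of $\bG+\bH-\varphi\varphi$ differs from the external
longitudinal propagator by terms beyond the order of the truncation. This cannot
be avoided by another choice of graphs. Let $F$ be any sum of connected Feynman
graphs with weights independent of $A$, in which the free theory and the bare
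vertex have their usual weights. Suppose that internal and external propagators
agree in all components,
\begin{equation}
\label{full}
2\,\frac{\delta F}{\delta A}=\varphi\varphi+\frac{\delta\varphi}{\delta J},
\end{equation}
for all kernels $A$ and all $J$. For $Z=e^{-F}$ this reads
$\delta Z/\delta A=-\frac12\,\delta^2Z/\delta J\delta J$. Write
$Z=Z_{\mathrm{free}}\,u[C,\psi]$ with $\psi=CJ$. Using
$\delta C=-C\,\delta A\,C$ and $\delta\psi=-C\,\delta A\,\psi$, one finds
Polchinski's equation \cite{pol},
\begin{equation}
\frac{\delta u}{\delta C}=\frac12\,\frac{\delta^2u}{\delta\psi\,\delta\psi}.
\end{equation}
At each order in $\lambda$ the functional $u$ is a polynomial in $C$, so it is
determined by its value at $C=0$. There only graphs without internal lines
survive, and $u=\exp[-\frac\lambda8\int(\psi^2)^2]$. The exact theory solves the
same equation with the same initial value. Hence $F$ is exact, which is
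statement (2).

The transverse identity escapes this argument for the following reason.
Eq.~(\ref{full}) relates every graph to the graphs obtained by cutting any one of
its lines. Eq.~(\ref{main}) only involves cutting a loop that is still closed.
The set of graphs in (\ref{Omega}) is stable under this smaller operation and its
inverse, for every $\mathcal S$.

\section{Approximations of the $\Phi$-functional}
\label{sect-orders}

\subsection{The functional to order $k$}

For a connected vacuum graph with $v$ vertices and $c$ index loops put
$\nu=v-c+1$. Regard the loops as nodes and the vertices as edges joining them.
This auxiliary graph is connected, so $\nu\ge0$. A two-line cut always crosses one
index loop twice. Joining two graphs at such a cut adds their vertices and merges
two loops into one. Hence $\nu$ is the sum of its values for the blocks.

Let $\mathcal S_k$ consist of the 2PI diagrams with $\nu\le k$. Then every vacuum
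graph with $\nu\le k$ has all its blocks in $\mathcal S_k$. Every graph of $F[J]$
arises from a vacuum graph by opening some number $o\le c$ of its loops. Its number
of momentum loops is
\begin{equation}
L=v+1-o\ge\nu .
\end{equation}
With the usual counting $\lambda\sim1/N$ and $J^2\sim N$, its order is
$N^{c-v}=N^{1-\nu}$. The scheme built on $\mathcal S_k$ therefore contains all
graphs with at most $k$ momentum loops, and all graphs through order $N^{1-k}$.
The Legendre transformation respects both countings, which proves (1d). Once the
bubble chains are summed, $\mathcal S_k$ consists of a logarithm and finitely many
diagrams. It is the $k$-th order of the 2PI $1/N$ expansion of the symmetric phase
\cite{aarts}.

\subsection{The functional to first order}
\label{sect-first}

For $k=1$ the rule (\ref{rule}) gives
\begin{equation}
\label{Phi1}
\Phi^\sharp=\frac\lambda8\int_x\big[NG(x,x)+H(x,x)\big]^2
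+\frac12\Tr\ln(1+\lambda\Pi),\qquad \Pi=\frac N2\,G\circ G+G\circ H .
\end{equation}
With $D=\lambda(1+\lambda\Pi)^{-1}$ the equations of motion are
\begin{equation}
\label{eom1}
G^{-1}=A+\frac\lambda2(NG+H)(x,x)+D\circ G,\qquad H=X-G\,(D\circ H)\,G .
\end{equation}
For a constant field write $H=\varphi^2\delta(p)+H_c(p)$, $\kappa=\lambda\varphi^2$
and $m^2=G^{-1}(0)$. In momentum space $\circ$ becomes the convolution $*$. At
lowest order in $\lambda$, with $\kappa$ fixed,
\begin{equation}
D=\lambda-\lambda\kappa\,G_\sigma,\qquad G+H_c=G_\sigma,\qquad
G_\sigma=\frac1{p^2+m^2+\kappa}.
\end{equation}
The self-energy in (\ref{eom1}) becomes
$\frac\kappa2+\frac\lambda2\int_p[(N+1)G+G_\sigma]-\lambda\kappa\,G*G_\sigma$. This
is the complete one-loop self-energy of the Goldstone bosons, as required by (1d).

With a lattice cutoff, $m_0^2<0$ and fixed $m>0$, Eqs.~(\ref{eom1}) determine $G$,
$H_c$ and $\kappa$ explicitly at $\lambda=0$, one after the other. The implicit
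function theorem in the space of continuous functions of $p$ then gives a solution
for small $\lambda$.

This expansion is not uniform in $m$. The second equation reads
\begin{equation}
\label{tail}
H_c(p)=-G(p)^2\big[\varphi^2D(p)+(D*H_c)(p)\big].
\end{equation}
The first term in the bracket is of order $p^2+m^2$. The second equals
$-\lambda\kappa\int_qG_\sigma^2$ at $p=0$, to leading order, and does not vanish
with $m$. Thus $H_c$ has a double pole with a coefficient of order $\lambda$. In
the exact theory it is cancelled by graphs with $\nu=2$. Its integral grows like
$\lambda T/m$ at temperature $T>0$ and logarithmically in the vacuum. We therefore
do not claim a chiral limit for (\ref{eom1}), and we now remove this term.

\section{The chiral limit}
\label{sect-chiral}

\subsection{The variational principle in flow form}

The double pole comes from the second rung of the ladder for $H$. Dropping that
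rung in (\ref{eom1}) would destroy the variational principle. There is an
equivalent form of the scheme in which it can be dropped.

We use a lattice cutoff. Replace $A$ by $A+t$ and regard (\ref{Gamma}) as a
functional $\tilde\Gamma_t[X]$ of a general symmetric kernel $X$. Stationarity
gives
\begin{equation}
\label{HJ}
\partial_t\tilde\Gamma_t=\frac12\Tr(NG+H),\qquad
G^{-1}=2\,\frac{\delta\tilde\Gamma_t}{\delta X},
\end{equation}
where $H$ is determined by $X$ and $G$ through (\ref{eom1}). For $t\to\infty$ the
fluctuations are suppressed, and
$\tilde\Gamma_t-\frac t2\Tr X-\frac N2\Tr\ln(1+t)$ tends to the classical action
\begin{equation}
S[X]=\frac12\Tr AX+\frac\lambda8\int_xX(x,x)^2 .
\end{equation}

Eq.~(\ref{HJ}) is a flow equation \cite{wett} of Callan-Symanzik type \cite{ap}.
It is of first order in $\delta/\delta X$, so it is a Hamilton-Jacobi equation.
This structure is known at $N=\infty$ \cite{dm}. At finite $N$, flow equations
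have been closed by approximating the momentum dependence of vertices
\cite{bmw,kssw} or by 2PI relations \cite{bpr}. Here the closure is for the whole
functional and uses the exact transverse derivative.

We now replace $H$ by $X$ on the right side of the ladder equation, also inside
$D$. With $G=(t+Q)^{-1}$ this defines the Hamiltonian
\begin{equation}
\label{Ham}
\Ham_t(X,Q)=\frac12\Tr\Big[NG-\frac N{1+t}-G\,(D\circ X)\,G\Big],\qquad
D^{-1}=\frac1\lambda+\frac N2\,G\circ G+G\circ X .
\end{equation}
The new effective action is the corresponding action integral,
\begin{equation}
\label{action}
\tilde\Gamma[\varphi]=\stat_{X_t,Q_t}\Big\{S[X_\infty]
-\int_0^\infty\dd t\,\Big[\frac12\Tr Q_t\dot X_t+\Ham_t(X_t,Q_t)\Big]\Big\},
\qquad X_0(x,y)=\sum_i\varphi_i(x)\varphi_i(y).
\end{equation}
Let $E=D\,(X\circ G^2)\,D$. The stationarity conditions are
\begin{align}
\dot Q&=-D\circ G^2+E\circ G,\label{Qdot}\\
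\dot X&=G\,\big[N-G(D\circ X)-(D\circ X)G+E\circ(NG+X)\big]\,G,\label{Xdot}\\
Q_\infty&=A+\frac\lambda2X_\infty(x,x).\label{Qinf}
\end{align}
They close on two-point functions, which now depend on the parameter $t$. The lines
of the diagrams are the family $G_t$, which ends on the physical propagator
$G_0=Q_0^{-1}$.

The properties listed in (3) follow as before. Varying the end point $X_0$ in
(\ref{action}) gives $2\,\delta\tilde\Gamma/\delta X_0=Q_0$. Hence
(\ref{field})--(\ref{goldstone}) hold with $G=G_0$. In the matrix form of
(\ref{action}), the loops in $D$ carry an index trace as in (\ref{rule}). Every
term except $\Tr AX_\infty$ is then invariant under local rotations of the whole
path. This gives (\ref{current}) with $\langle\phi\phi\rangle=X_\infty$.
Thermodynamic consistency again follows from stationarity.

Finally, the change we made in $\Ham$ is of two-loop order, and it is of order
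$1/N$. By stationarity, its leading effect on $\tilde\Gamma$ is
$-\int\dd t\,\delta\Ham$ along the unperturbed path, which is of the same order.
So (\ref{action}) is exact at one loop and through order $N^0$.

\subsection{The broken phase at weak coupling}
\label{sect-exist}

Consider the lattice $\mathbb Z^d\times\mathbb Z_{N_\tau}$ with $d\ge3$ and
$N_\tau\ge1$. This includes finite temperature in three spatial dimensions and the
four-dimensional vacuum ($d=4$, $N_\tau=1$). Let $A=\hat p^2+m_0^2$ with
$\hat p^2=\sum_\mu4\sin^2(p_\mu/2)$, and fix $N\ge2$ and $m_0^2<0$.
Appendix~\ref{app-exist} proves the following statement.

\emph{There are constants $\lambda_0,K>0$ such that, for $0<\lambda<\lambda_0$ and
every $m\in[0,1]$, Eqs.~(\ref{Qdot})--(\ref{Qinf}) have a real,
translation-invariant solution with $G_0^{-1}(0)=m^2$ and}
\begin{equation}
\label{bounds}
\big|G_0^{-1}(p)-m^2-\hat p^2\big|\le K\lambda\,\hat p^2,\qquad
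\big|\lambda\varphi^2-2(m^2-m_0^2)\big|\le K\lambda .
\end{equation}
\emph{The mean field $\varphi$ is continuous in $m$ on $[0,1]$. For $p\neq0$ the
correlation function satisfies}
\begin{equation}
\label{corr}
\Big|X_\infty(p)-\frac{N-1}{m^2+\hat p^2}
-\frac1{m^2+\hat p^2+\lambda\varphi^2}\Big|\le\frac{K\lambda}{m^2+\hat p^2}.
\end{equation}

The external field is $h=m^2\varphi$. As $m\to0$ it tends to zero, while $\varphi$
tends to a non-zero limit. The symmetry is thus spontaneously broken. At $h=0$ the
internal propagator $G_0$ is massless and equals the external one at all momenta.
Eq.~(\ref{corr}) shows that the double pole of (\ref{tail}) is absent, and that at
leading order the correlation function consists of $N-1$ Goldstone modes and one
massive mode. No parameter has been adjusted.

The infrared integrals converge for two reasons. The screened interaction $D$
vanishes like the inverse Goldstone propagator at small momenta. The remaining
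singular integral $\int_pG_t^2\lesssim t^{-1/2}$ is integrable in $t$.

\section{Conclusion and Outlook}

The mismatch between internal and external Goldstone propagators arises in
$\Phi$-derivable approximations because mean-field lines and closed loops are
dressed differently. Generating the former by opening the latter removes it. Any
$\Phi$-functional of the symmetric phase then yields a conserving and
renormalizable scheme whose Goldstone lines obey the WTIs at all momenta, and its
accuracy can be raised to any order. For the Goldstone lines of the O($N$) model in
an external field this answers the question left open in \cite{vhk3}. Demanding the
same for all components of the propagator leaves only the exact theory.

The chiral limit is settled here only at first order and with a lattice cutoff. The
flow form (\ref{action}) has the same symmetry properties for any invariant
Hamiltonian, so higher orders can be written down. An existence proof for them would
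require the infrared cancellations among their diagrams. The continuum limit of the
flow form is also open. Our construction uses the fact that the interaction depends
only on $\phi^2$, and we have not extended it to matrix fields or to gauge
symmetries.

\appendix

\section{Divergent subgraphs}
\label{app-sub}

The decomposition of a vacuum graph into blocks is tree-like. The blocks are joined
along \emph{rings}, which are cyclic chains of lines and self-energy insertions.
Seen from one block, each of its lines stands for the rest of one ring, and the
chains belonging to different lines of the block are disjoint. A graph is retained
if and only if each block lies in $\mathcal S$.

Take a graph of $F[J]-F[0]$ and close its open lines, marking the lines so created.
Let $s$ be a 1PI subgraph of the open graph with two or four legs. It contains no
marked line. Its legs form a cut of the closed graph, where a line that is omitted
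from $s$ but has both ends in $s$ counts as cut twice. There are two cases.

First, suppose that $s$ contains some but not all vertices of a block. The block is
2PI and all its vertices have four legs, so at least four of its lines are cut. The
corresponding chains are disjoint. Hence exactly four are cut, each once, and nothing
else is cut. As $s$ is 1PI, it contains no insertion from these four chains. So $s$
is a four-leg part of the block, with its inner lines dressed by insertions.
Contracting $s$ gives a diagram of type (ii) in Sect.~\ref{sect-ren}. This diagram
is still 2PI, because a contraction creates no new cuts.

Second, suppose that no block is split. Then only rings are cut, each an even number
of times. If $s$ has two legs, it is a self-energy insertion, and its contraction
gives (i). If $s$ has four legs, they cannot lie on one ring, since $s$ would be
disconnected. So two rings are cut twice each, and $s$ is the ladder of blocks
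between them. Its contraction gives a block with one vertex and two lines. According
to the index structure of $s$, this block is one of the two terms in (iii).

In each case the condition on the blocks factorizes into a condition on $s$ and a
condition on the contracted graph. Neither refers to the positions of the marks. For
each vertex of type (i)--(iii), define its coefficient as the sum of the overall
counter terms of all retained unmarked subgraphs that contract to it. A loop closed
inside such a subgraph is not opened and gives a factor $N$. Contraction preserves
the other loops, so each is still opened at most once.

The $R$-operation is the sum over contractions of disjoint subgraphs $s$, with the
usual symmetry factors. The classification above identifies its terms with the opened
graphs whose blocks belong to the modified $\Phi$. By Sect.~\ref{sect-approx}, these
are summed by (\ref{Omega}) with the modifications (i)--(iii).

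\section{Existence of the solution}
\label{app-exist}

The symbol $\lesssim$ denotes an inequality up to a constant that depends only on
$N$, $d$, $N_\tau$ and $m_0^2$. The measure $\int_p$ is normalized, and $\partial^j$
is any derivative of order $j$ in the spatial momenta. We put $M^2=m^2+t$ and
$\omega=\omega_t(p)=M^2+\hat p^2$. The function $\hat p$ obeys the triangle
inequality.

\subsection{The fixed point problem}

The unknowns are a number $b$ and two functions $q_t(p)$ and $r_t(p)$. They define
$\kappa=\lambda\varphi^2=2(m^2-m_0^2)+b$ and
\begin{align}
G_t^{-1}(p)&=\omega+\int_0^t\dd s\,q_s(0)
-\int_t^\infty\dd s\,[q_s(p)-q_s(0)],\label{P}\\
X_t&=\varphi^2\delta(p)+Y_t,\qquad
Y_t=\int_0^t\dd s\,G_s^2\,(N-2\rho_s+\rho_s^2+r_s),\qquad
\rho=\frac{\kappa G}{1+\kappa G}.\label{Y}
\end{align}
Then $\dot Q=q$ and $G_0^{-1}(0)=m^2$, the initial condition for $X$ holds, and
$Q_\infty-\hat p^2$ is constant. Write $D=\lambda\hat D$ and $E=\lambda\hat E$, so
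that
\begin{equation}
\hat D=\frac1{1+\kappa G+\lambda B},\qquad B=\frac N2\,G*G+G*Y,\qquad
\hat E=\hat D^2\,(\kappa G^2+\lambda\,Y*G^2).
\end{equation}
Eqs.~(\ref{Qdot})--(\ref{Qinf}) state that $u=(q,r,b)$ is a fixed point of the map
$\Psi(u)=(q',r',b')$ given by
\begin{align}
q'&=-\lambda\,(\hat D*G^2-\hat E*G),\label{qp}\\
r'&=-2(\kappa G\hat D-\rho)+(\kappa\hat E-\rho^2)
-2\lambda\,G\,(\hat D*Y)+\lambda\,\hat E*(NG+Y),\label{rp}\\
b'&=2\int_0^\infty\dd t\,q'_t(0)-\lambda\int_pY_\infty .\label{bp}
\end{align}
We allow complex $u$. The functions $q$ and $r$ are even in $p$ and continuous for
$t>0$, and $q$ is twice continuously differentiable in the spatial momenta. With the
integrable weight $w(t)=t^{-3/4}(1+t)^{-5/4}$, the norm is
\begin{equation}
\|u\|=\max\Big\{|b|,\ \sup|r|,\ \sup\,(1+t)^2|q_t(0)|,\
\max_{j\le2}\,\sup\frac{|\partial^jq_t(p)|}{w(t)}\Big\}.
\end{equation}
We show that there is a $\delta>0$ such that $\|\Psi(u)\|\lesssim\lambda$ for
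$\|u\|\le\delta$ and small $\lambda$, uniformly in $m\in[0,1]$.

\subsection{Estimates}

Since $q$ is even, $|q_t(p)-q_t(0)|\lesssim\|u\|\,w\,\hat p^2$ and
$|\partial q_t|\lesssim\|u\|\,w\,\hat p$. For zero Matsubara frequency this is
Taylor's formula, and otherwise $\hat p$ is bounded below. Eq.~(\ref{P}) gives
$|G^{-1}-\omega|\lesssim\|u\|\,\omega$. For small $\delta$ it follows that
\begin{equation}
\label{Gb}
|\partial^jG|\lesssim\omega^{-1-j/2}\quad(j\le2),\qquad
|1+\kappa G|\gtrsim1+\omega^{-1},\qquad|\rho|\lesssim1 .
\end{equation}
The second bound uses $\operatorname{Re}(\kappa G)\gtrsim\omega^{-1}$. From (\ref{Y})
and $d\ge3$,
\begin{equation}
\label{Yb}
|Y_t|\lesssim\frac t{\omega_0\,\omega_t},\qquad\int_p|Y_t|\lesssim1,\qquad
\int_p\hat p^2|Y_t|\lesssim M^2 .
\end{equation}

Let first $t\le1$, so that $\omega\lesssim1$. The integrals $I_a=\int_p\omega^{-a}$
satisfy
\begin{equation}
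I_1\lesssim1,\qquad I_{3/2}\lesssim\mathcal L:=1+|\ln M|,\qquad I_2\lesssim M^{-1}.
\end{equation}
We need two convolution bounds:
\begin{equation}
\label{conv}
\omega^{-a}*\omega^{-a'}\lesssim\omega^{-a}I_{a'}+\omega^{-a'}I_a,\qquad
|Y|*\omega^{-a}\lesssim\omega^{-a}\qquad(1\le a,a'\le2).
\end{equation}
The first holds because one of the two momenta in the convolution is at least
$\hat p/2$. For the second, let $k$ be the argument of $Y$. If $\hat p\le M$ or
$\hat k\le\hat p/2$, then $\omega(p-k)\gtrsim\omega(p)$, and we use
$\int|Y|\lesssim1$. Otherwise $|Y(k)|\lesssim M^2\omega(p)^{-2}$. Since
$I_a\le M^{2-2a}I_1$, this region contributes at most a constant times
$M^{4-2a}\omega^{-2}\le\omega^{-a}$.

In derivatives of $G*Y$ we let all derivatives act on $G$. In the second derivative
of $G*G$ we put one on each factor. Eqs.~(\ref{Gb}) and (\ref{conv}) then give
\begin{equation}
|B|\lesssim\omega^{-1},\qquad|\partial^jB|\lesssim\mathcal L\,\omega^{-1-j/2}
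\quad(j=1,2).
\end{equation}
For small $\lambda$, the term $\lambda B$ is at most half of $1+\kappa G$ in modulus.
Differentiating the reciprocal, and using (\ref{conv}) with $a=2$ for $\hat E$, we
obtain
\begin{equation}
\label{Db}
\begin{gathered}
|\hat D|\lesssim\omega,\qquad|\partial^j\hat D|\lesssim\mathcal L^2\quad(j\le2),
\qquad|\hat E|\lesssim1,\\
|\kappa G\hat D-\rho|+|\kappa\hat E-\rho^2|\lesssim\lambda .
\end{gathered}
\end{equation}

We insert these bounds into (\ref{qp}). At $p=0$ one power of $G$ is cancelled by
$\hat D$, so $|q'_t(0)|\lesssim\lambda I_1\lesssim\lambda$. For general $p$ we put the
derivatives on $\hat D$ in the first term and on $G$ in the second. This gives
\begin{equation}
|\partial^jq'_t|\lesssim\lambda\,\mathcal L^2I_2\lesssim\lambda\,M^{-3/2}
\le\lambda\,t^{-3/4}\qquad(j\le2).
\end{equation}
In (\ref{rp}) the first two brackets are $O(\lambda)$ by (\ref{Db}). From
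$\omega(p-k)\lesssim\omega(p)+\hat k^2$ and (\ref{Yb}) we get
$|\hat D*Y|\lesssim\omega$, so the third term is $O(\lambda)$. The last term is
$O(\lambda)$ because $\hat E$ is bounded and $G$ and $Y$ have bounded integrals.

For $t\ge1$ no integral is singular. There $|\partial^jG|\lesssim t^{-1}$,
$|\partial^j\hat D|\lesssim1$ and $|\hat E|\lesssim t^{-2}$, which give
$|\partial^jq'|\lesssim\lambda t^{-2}$ and $|r'|\lesssim\lambda$. Finally (\ref{bp})
and (\ref{Yb}) give $|b'|\lesssim\lambda$. Hence $\|\Psi(u)\|\le K_1\lambda$ on the
ball $\|u\|\le\delta$, with $K_1$ independent of $m$ and $\lambda$.

\subsection{Convergence}

Each value of $q'$, $\partial^jq'$, $r'$ and $b'$ depends analytically on $u$.
Cauchy's estimate along complex lines shows that $\Psi$ has Lipschitz constant at most
$2K_1\lambda/\delta$ on the ball $\|u\|\le\delta/2$. For $\lambda<\delta/(4K_1)$ it
maps this ball into itself and is a contraction. The iterates of $u=0$ are real and
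converge, uniformly in $m$, to a fixed point with $\|u\|\le K_1\lambda$. By dominated
convergence each iterate is continuous in $m$ at fixed $t>0$ and $p$. Therefore $b$,
and with it $\varphi$, is continuous on $[0,1]$.

The bounds (\ref{bounds}) follow from (\ref{P}) at $t=0$ and from
$|b|\le K_1\lambda$. For (\ref{corr}), write the integrand of (\ref{Y}) as
$(N-1+r)\,G^2+(G^{-1}+\kappa)^{-2}$ and use $G^{-1}=\omega\,[1+O(\lambda)]$.
Integration over $t$ gives
$Y_\infty=(N-1)/\omega_0+1/(\omega_0+\kappa)+O(\lambda)/\omega_0$. This completes the
proof.

\end{document}
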